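\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Qp}{\mathsf{Q}_+}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\Ma}{\mathsf{M}}
\newcommand{\Na}{\mathsf{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Ind}{\operatorname{Ind}}
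\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\END}{\operatorname{END}}
\newcommand{\Modg}{\operatorname{Mod}_{\mathrm{gr}}}

\begin{document}

\title[Exactness of duality functors]{A direct proof of the exactness of duality functors for quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashiwara and Park attached to a duality datum $\D$ a tensor functor $\F^\D\colon\Modg(R^\D)\to\Modg(R)$ between graded module categories of quiver Hecke algebras, and showed that it is exact when $R^\D$ is of finite type. The known argument rests on the finiteness of the global dimension of $R^\D$. We give a short proof that uses only intertwiners and the Mackey filtration. The finiteness of the global dimension comes out as a by-product. We also prove their companion theorem on the duality data that arise from affinizations.
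\end{abstract}

\maketitle

\section*{Introduction}

The \emph{quiver Hecke algebras} of Khovanov--Lauda (\cite{KL09,KL11}) and Rouquier (\cite{R08}) act on products of modules that are equipped with suitable R-matrices. Kang--Kashiwara--Kim (\cite{KKK}) used such actions to define Schur--Weyl duality functors for quantum affine algebras. Kashiwara--Park (\cite{KP}) carried the construction over to modules over a second quiver Hecke algebra $R$. A \emph{duality datum} $\D$ determines a quiver Hecke algebra $R^\D$, bimodules $\Delta(\gamma)$, and a functor
$$\F^\D\colon\Modg(R^\D)\longrightarrow\Modg(R),\qquad M\longmapsto\Delta(\gamma)\otimes_{R^\D(\gamma)}M .$$
Their main theorem (\cite[Th.~4.3]{KP}) says that $\F^\D$ is a tensor functor, that it preserves finite-dimensionality, and that it is exact when $R^\D$ is of finite type.

Let us recall how this has been proved. Only the exactness is difficult. The paper \cite{KP} refers for it to the argument of \cite{KKK}, which deduces it from the theorem that quiver Hecke algebras of finite type have finite global dimension. Kato (\cite{Kato}) proved that theorem geometrically for types $ADE$ in characteristic zero. McNamara (\cite[Th.~4.7]{Mc}, completed in \cite{BKM}) proved it in general, using PBW bases, cuspidal modules and case-by-case computations. Murata (\cite{Mu}) found a proof without cases, based on determinantial modules, the categorification of highest weight modules and stratified categories. He also showed that duality functors are exact on modules of finite projective dimension. All the proofs of exactness that we know go through the finiteness of the global dimension; see also \cite[\S1.1]{CV}.

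In this paper we prove the exactness directly, with none of these tools. Here is the argument. By induction on the height of $\gamma$, the functors $\Tor_p(\Delta(\gamma),-)$ with $p\ge1$ vanish on properly induced modules. Let $M$ be a simple $R^\D(\gamma)$-module. In finite type there is an index $i$ with $\langle h_i,\gamma\rangle>0$. Let $m$ be the multiplicity of $\al_i$ in $\gamma$, and set $P=R^\D(\al_i)=\kk[z]$. The intertwiners give maps
$$P\circ M\longrightarrow M\circ P\longrightarrow P\circ M$$
whose composition is a non-zero multiple of $z^{2m-\langle h_i,\gamma\rangle}$. Now restrict to $R^\D(\gamma)$ and apply $\Tor_1(\Delta(\gamma),-)$. The Mackey filtration shows that $P\circ M$ becomes $\kk[z]\otimes\Tor_1(\Delta(\gamma),M)$, and that each of the two maps becomes divisible by $z^m$. Comparing the powers of $z$ gives $\Tor_1(\Delta(\gamma),M)=0$.

This is carried out in Section~\ref{sec:van}, and the main theorem follows in Section~\ref{sec:dual} (Theorem~\ref{th:main}). The proof uses only the elementary facts listed in Section~\ref{sec:pre}. It works over any field and for any parameters, and it gives exactness in a range of weights for every Cartan matrix. It also reproves the finiteness of the global dimension (Corollary~\ref{cor:gl}).

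The idea of comparing the left and right convolutions with $R(\al_i)$, and of reading off $\langle h_i,\gamma\rangle$ from a degree in $z$, is due to Kang--Kashiwara (\cite{KK}). It was developed further by Vera (\cite{Ve}). What is new here, as far as we know, is the divisibility of both maps modulo induced modules and the resulting vanishing theorem. The formal parts of Theorem~\ref{th:main} are proved as in \cite{KKK}.

Section~\ref{sec:aff} is not needed for the main theorem. There we prove the companion result \cite[Th.~4.4]{KP}: affinizations of real simple modules give a duality datum, and in finite type its functor sends a simple module to a simple module or zero. One lemma of linear algebra (Lemma~\ref{lem:lift}) replaces \cite[Prop.~2.11, Prop.~2.12, Th.~2.13]{KP}. The other arguments of that section follow \cite{KKKO15,KKKO18,KP}, and we give them in full.

\section{Preliminaries}\label{sec:pre}

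\subsection{Quiver Hecke algebras}
Let $\kk$ be a field and $\A=(a_{ij})_{i,j\in I}$ a symmetrizable generalized Cartan matrix. We fix a symmetric form on the root lattice with $(\al_i,\al_i)\in2\Z_{>0}$ and
$$a_{ij}=\langle h_i,\al_j\rangle=2(\al_i,\al_j)/(\al_i,\al_i).$$
The matrix $\A$ is of finite type exactly when this form is positive definite. Set $\Qp=\sum_i\Z_{\ge0}\al_i$.

Choose polynomials $Q_{i,j}(u,v)=Q_{j,i}(v,u)$ over $\kk$ with $Q_{i,i}=0$. For $i\ne j$ we require that $Q_{i,j}(u,0)\in\kk^\times u^{-a_{ij}}$, and that $Q_{i,j}$ be homogeneous of degree $-2(\al_i,\al_j)$ when $\deg u=(\al_i,\al_i)$ and $\deg v=(\al_j,\al_j)$.

For $\beta\in\Qp$ of height $\Ht\beta=n$, let $I^\beta$ be the set of $\nu\in I^n$ with $\sum_k\al_{\nu_k}=\beta$. The algebra $R(\beta)$ is generated by the commutative algebra $\bigoplus_{\nu\in I^\beta}\kk[x_1,\dots,x_n]e(\nu)$, in which the $e(\nu)$ are orthogonal idempotents with sum $1$, and by $\tau_1,\dots,\tau_{n-1}$. The relations are
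\begin{align*}
&\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad \tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
&\tau_k^2e(\nu)=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
&(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
&(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)\\
&\qquad=\delta_{\nu_k,\nu_{k+2}}
\frac{Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})-Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,e(\nu).
\end{align*}
It is graded by
$$\deg x_ke(\nu)=(\al_{\nu_k},\al_{\nu_k}),\qquad
\deg\tau_ke(\nu)=-(\al_{\nu_k},\al_{\nu_{k+1}})-\mathbf c(\al_{\nu_k},\al_{\nu_{k+1}}),$$
where $\mathbf c$ is a $\Z$-valued skew-symmetric form. The usual grading has $\mathbf c=0$. One passes to it by shifting each $e(\nu)M$ by an integer that depends only on $\nu$, so the facts below hold for every $\mathbf c$.

All modules are graded, and $\Modg(R)$ is the direct sum over $\beta$ of the categories of graded $R(\beta)$-modules with maps of degree zero. In the proofs we omit grading shifts and allow homogeneous maps of any degree. We write $\HOM$ and $\END$ for the spaces that these maps span.

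We use the following standard facts (\cite[\S2 and Cor.~3.19]{KL09}, \cite{KL11,R08}).
\begin{enumerate}[(R1)]
\item Define $\tau_w$ by choosing a reduced expression of each $w\in\mathfrak S_n$. Then $R(\beta)=\bigoplus_{w,\nu}\tau_w\kk[x_1,\dots,x_n]e(\nu)$.
\item The $\mathfrak S_n$-invariant elements of $\bigoplus_\nu\kk[x_1,\dots,x_n]e(\nu)$ are central. The algebra $R(\beta)$ is Noetherian, and finitely generated modules have projective covers.
\item A simple module $M$ is finite-dimensional and is killed by the central elements of positive degree. Moreover $\END(M)=\kk$.
\end{enumerate}

\subsection{Convolution products}
Let $e(\beta_1,\dots,\beta_r)$ be the unit of the subalgebra $R(\beta_1)\otimes\dots\otimes R(\beta_r)$ of $R(\beta_1+\dots+\beta_r)$. We write $\Res_{\beta_1,\dots,\beta_r}$ for multiplication by this idempotent and $\Ind_{\beta_1,\dots,\beta_r}$ for its left adjoint. The convolution product is $M\circ N=\Ind(M\otimes N)$. By (R1),
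\begin{equation}\label{eq:shuffle}
\Ind_{\beta_1,\dots,\beta_r}V=\bigoplus_w\tau_w\otimes V,
\end{equation}
where $w$ runs over the shortest coset representatives. Thus $\Ind$ is exact and preserves projectives. Hence, for a right $R(\beta+\beta')$-module $D$,
\begin{equation}\label{eq:shapiro}
\Tor_p^{R(\beta+\beta')}(D,\Ind_{\beta,\beta'}V)\simeq\Tor_p^{R(\beta)\otimes R(\beta')}(De(\beta,\beta'),V).
\end{equation}
We call a module \emph{properly induced} if it has the form $\Ind_{\beta,\beta'}V$ with $\beta\ne0$ and $\beta'\ne0$. For an $R(\al_i+\gamma)$-module $X$, we denote by $E_iX$ the space $\Res_{\al_i,\gamma}X$ viewed as an $R(\gamma)$-module. We need the Mackey filtration only in the case where one letter is removed.

\begin{lemma}[{\cite[Prop.~2.18]{KL09}, \cite[\S2]{Mc}}]\label{lem:mackey}
Let $\beta_1+\dots+\beta_r=\al_i+\gamma$, and let $V$ be an $R(\beta_1)\otimes\dots\otimes R(\beta_r)$-module. Let $F_k$ be the span of the vectors $e(\al_i,\gamma)\tau_w\otimes v$ with $v\in V$ and $w^{-1}(1)\le\Ht(\beta_1+\dots+\beta_k)$. Then
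$$0=F_0\subset F_1\subset\dots\subset F_r=\Res_{\al_i,\gamma}\Ind V$$
is a filtration by submodules, natural in $V$. The quotient $F_k/F_{k-1}$ is obtained from $V$ by applying $\Res_{\al_i,\beta_k-\al_i}$ in the $k$-th factor and then inducing from $R(\beta_1)\otimes\dots\otimes R(\beta_k-\al_i)\otimes\dots\otimes R(\beta_r)$ to $R(\gamma)$. It is zero if $\beta_k-\al_i\notin\Qp$. The mirror statement holds for $\Res_{\gamma,\al_i}$.
\end{lemma}

\subsection{R-matrices}
The following facts are taken from \cite[\S1.3]{KKK}. The \emph{intertwiners} $\vp_k\in R(\beta)$ are given by
\begin{equation}\label{eq:phi}
\vp_ke(\nu)=\begin{cases}\bigl(\tau_k(x_k-x_{k+1})+1\bigr)e(\nu)&\text{if $\nu_k=\nu_{k+1}$,}\\ \tau_ke(\nu)&\text{otherwise.}\end{cases}
\end{equation}
They satisfy the braid relations, so that $\vp_w$ is defined for each permutation $w$. For a polynomial $f$ in the $x_l$ we have
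\begin{equation}\label{eq:phirel}
\begin{aligned}
\vp_kfe(\nu)&=s_k(f)e(s_k\nu)\vp_k,\\
\vp_k^2e(\nu)&=\bigl(Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})+\delta_{\nu_k,\nu_{k+1}}\bigr)e(\nu).
\end{aligned}
\end{equation}

Let $M$ be an $R(\beta)$-module and $N$ an $R(\beta')$-module. There is a homomorphism
$$R_{M,N}\colon M\circ N\longrightarrow N\circ M,\qquad u\otimes v\longmapsto\vp_w(v\otimes u),$$
where $w$ is the shuffle that exchanges the two blocks. It is natural in $M$ and $N$, and
\begin{equation}\label{eq:hex}
R_{L,M\circ N}=(M\circ R_{L,N})(R_{L,M}\circ N),\qquad R_{L\circ M,N}=(R_{L,N}\circ M)(L\circ R_{M,N}).
\end{equation}
In particular these maps satisfy the braid relation. The composition $R_{N,M}R_{M,N}$ is induced by the action on $M\otimes N$ of
\begin{equation}\label{eq:omega}
\Omega=\sum_{\mu\in I^\beta,\ \nu\in I^{\beta'}}\ \prod_{\mu_a\ne\nu_b}Q_{\mu_a,\nu_b}(x_a\otimes1,1\otimes x_b)\;e(\mu)\otimes e(\nu).
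\end{equation}
By (R2), $\Omega$ lies in the tensor product of the centers of $R(\beta)$ and $R(\beta')$.

\section{A vanishing theorem}\label{sec:van}

In this section we fix $\gamma\in\Qp$ and $i\in I$ such that
\begin{equation}\label{eq:hyp}
n:=\Ht\gamma\ge2\qquad\text{and}\qquad h:=\langle h_i,\gamma\rangle>0.
\end{equation}
Let $m$ be the multiplicity of $\al_i$ in $\gamma$. Then $h\le 2m$, so $m\ge1$ and $\gamma-\al_i\in\Qp\setminus\{0\}$. Consider the $R(\al_i)$-modules
$$P=R(\al_i)=\kk[z],\qquad \bar P=P/z^mP .$$
We also write $z$ for the endomorphisms of $P\circ M$ and $M\circ P$ induced by multiplication by $z$ on $P$. By naturality, $R_{P,M}$ and $R_{M,P}$ commute with $z$.

\begin{lemma}\label{lem:key}
Let $M$ be a simple $R(\gamma)$-module.
\begin{enumerate}[{\rm(i)}]
\item We have $R_{M,P}R_{P,M}=cz^{2m-h}$ for some $c\in\kk^\times$.
\item Each of $R_{\bar P,M}$ and $R_{M,\bar P}$ factors through a module of the form $\Ind_{\al_i,\gamma-\al_i,\al_i}V$.
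\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:omega}, the composition is induced by $\sum_\nu\prod_{\nu_k\ne i}Q_{i,\nu_k}(z,x_k)e(\nu)$. This is a polynomial in $z$ whose coefficients are central in $R(\gamma)$. The coefficients of positive degree kill $M$, so we may replace each $x_k$ by $0$. We get a non-zero multiple of $z^d$ with $d=-\sum_{\nu_k\ne i}a_{i\nu_k}=2m-h$.

(ii) The map $R_{\bar P,M}$ sends $f\otimes u$ to $\vp_1\cdots\vp_n(u\otimes f)$. Expand this product by \eqref{eq:phi} and move the polynomials to the right. For $\nu\in I^\gamma$ we obtain
$$\vp_1\cdots\vp_n\,e(\nu,i)=\Bigl(\tau_1\cdots\tau_n\prod_{\nu_k=i}(x_k-x_{n+1})+\sum_w\tau_wg_w\Bigr)e(\nu,i),$$
where the $g_w$ are polynomials and $w$ runs over the proper subwords of $s_1\cdots s_n$. All these $w$ satisfy $w^{-1}(1)\le n$.

As in (i), the element $\sum_\nu\prod_{\nu_k=i}(x_k-z)e(\nu)$ acts on $M\otimes\bar P$ as $(-z)^m$, which is zero. Hence $R_{\bar P,M}$ maps $\bar P\otimes M$ into the submodule $F_1$ of $\Res_{\al_i,\gamma}(M\circ\bar P)$ given by Lemma~\ref{lem:mackey}. By adjunction, $R_{\bar P,M}$ factors through
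$$\Ind_{\al_i,\gamma}F_1\simeq\Ind_{\al_i,\gamma-\al_i,\al_i}\bigl((\Res_{\al_i,\gamma-\al_i}M)\otimes\bar P\bigr).$$

The case of $R_{M,\bar P}$ is the mirror image. The leading term of $\vp_n\cdots\vp_1$ acts on $\bar P\otimes M$ as $\tau_n\cdots\tau_1z^m=0$, and the map factors through the module induced from $\bar P\otimes\Res_{\gamma-\al_i,\al_i}M$.
\end{proof}

\begin{prop}\label{prop:van}
Assume \eqref{eq:hyp}. Let $D$ be a right $R(\gamma)$-module and let $p\ge1$. Suppose that $\Tor_p(D,N)=\Tor_{p+1}(D,N)=0$ for every properly induced $R(\gamma)$-module $N$. Then $\Tor_p(D,M)=0$ for every simple $R(\gamma)$-module $M$.
\end{prop}

\begin{proof}
For an $R(\al_i+\gamma)$-module $X$, set $G(X)=\Tor_p(D,E_iX)$. The functor $G$ takes a short exact sequence to a sequence that is exact in the middle.

By Lemma~\ref{lem:mackey}, the module $E_i\Ind_{\al_i,\gamma-\al_i,\al_i}V$ is filtered by modules induced from $(\gamma-\al_i,\al_i)$, $(\al_i,\gamma-2\al_i,\al_i)$ and $(\al_i,\gamma-\al_i)$. These are properly induced, so $G(\Ind_{\al_i,\gamma-\al_i,\al_i}V)=0$. Lemma~\ref{lem:key}~(ii) now gives $G(R_{\bar P,M})=0$ and $G(R_{M,\bar P})=0$.

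Apply $G$ to the exact sequence
$$0\longrightarrow M\circ P\xrightarrow{\ z^m\ }M\circ P\longrightarrow M\circ\bar P\longrightarrow0 .$$
By naturality, the composition of $R_{P,M}$ with the surjection factors through $R_{\bar P,M}$, so $G$ kills it. Therefore the image of $G(R_{P,M})$ lies in $z^mG(M\circ P)$. In the same way the image of $G(R_{M,P})$ lies in $z^mG(P\circ M)$. By Lemma~\ref{lem:key}~(i), it follows that
\begin{equation}\label{eq:div}
z^{2m-h}\,G(P\circ M)\subset z^{2m}\,G(P\circ M).
\end{equation}

On the other hand, Lemma~\ref{lem:mackey} gives an exact sequence of $R(\gamma)$-modules
$$0\longrightarrow\kk[z]\otimes M\longrightarrow E_i(P\circ M)\longrightarrow P\circ E_iM\longrightarrow0$$
that is compatible with $z$. Its last term is properly induced. Hence
$$G(P\circ M)\simeq\kk[z]\otimes\Tor_p(D,M)$$
as $\kk[z]$-modules. Since $h>0$, the inclusion \eqref{eq:div} forces $\Tor_p(D,M)=0$.
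\end{proof}

Call $\gamma\in\Qp$ \emph{small} if, for every non-zero $\gamma'\in\Qp$ with $\gamma-\gamma'\in\Qp$, there is an index $i$ with $\langle h_i,\gamma'\rangle>0$. \emph{In finite type every $\gamma$ is small.} Indeed, if $\gamma'=\sum_im_i\al_i\ne0$, then $\sum_im_i(\al_i,\gamma')=(\gamma',\gamma')>0$.

The next corollary will not be used. In finite type it is the theorem of Kato and McNamara mentioned in the introduction.

\begin{corollary}\label{cor:gl}
If $\gamma$ is small, then $R(\gamma)$ has graded global dimension at most $\Ht\gamma$.
\end{corollary}

\begin{proof}
We use induction on $n=\Ht\gamma$, the case $n\le1$ being clear. For the algebras below, minimal resolutions show that the global dimension is at most $n$ as soon as all simple modules have flat dimension at most $n$.

Let $\gamma=\gamma'+\gamma''$ with $\gamma',\gamma''\ne0$. By (R3), the simple $R(\gamma')\otimes R(\gamma'')$-modules are tensor products of simple modules. So this algebra has global dimension at most $n$ by induction. By \eqref{eq:shapiro}, Proposition~\ref{prop:van} applies to every $D$ with $p=n+1$.
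\end{proof}

\section{The duality functor}\label{sec:dual}

\subsection{Duality data}
On a convolution product whose factors carry endomorphisms $\sz_j$, we write $z_a$ for the endomorphism that comes from the $a$-th factor.

\begin{definition}[{\cite[Def.~4.1]{KP}}]
Let $J$ be a finite set. A \emph{duality datum} $\D$ consists of weights $\beta_j\in\Qp\setminus\{0\}$, graded $R(\beta_j)$-modules $M_j$, and homogeneous homomorphisms
$$\sz_j\in\END(M_j),\qquad\sr_j\in\END(M_j\circ M_j),\qquad\sR_{j,k}\in\HOM(M_j\circ M_k,M_k\circ M_j)$$
for $j,k\in J$, subject to the following axioms.
\begin{enumerate}[(F1)]
\item We have $\deg\sz_j\in2\Z_{>0}$, and $M_j$ is free of finite rank over $\kk[\sz_j]$.
\item We have $\deg\sr_j=-\deg\sz_j$ and $\sR_{j,j}=(z_1-z_2)\sr_j+\id$.
\item We have $\sR_{j,k}z_1=z_2\sR_{j,k}$ and $\sR_{j,k}z_2=z_1\sR_{j,k}$.
\item We have $\sR_{j,j}^2=\id$. For $j\ne k$ we have $\sR_{k,j}\sR_{j,k}=Q^\D_{j,k}(z_1,z_2)$, where $Q^\D_{j,k}(u,v)=Q^\D_{k,j}(v,u)$ is a polynomial with $Q^\D_{j,k}(u,0)\ne0$. It is homogeneous of degree $\deg\sR_{j,k}+\deg\sR_{k,j}$ when $\deg u=\deg\sz_j$ and $\deg v=\deg\sz_k$.
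\item The $\sR_{j,k}$ satisfy the braid relation on each $M_j\circ M_k\circ M_l$.
\end{enumerate}
\end{definition}

Set $Q^\D_{j,j}=0$, and define a form on $\bigoplus_{j\in J}\Z\al^\D_j$ by
$$(\al^\D_j,\al^\D_j)=\deg\sz_j,\qquad(\al^\D_j,\al^\D_k)=-\tfrac12(\deg\sR_{j,k}+\deg\sR_{k,j})\quad(j\ne k).$$
By (F4), it gives a generalized Cartan matrix $\A^\D$. Let $R^\D$ be the quiver Hecke algebra of $\A^\D$ with parameters $Q^\D_{j,k}$. We choose its grading so that $\deg e(\mu)\tau_l=\deg\sR_{\mu_l,\mu_{l+1}}$ when $\mu_l\ne\mu_{l+1}$.

For $\gamma\in\sum_j\Z_{\ge0}\al^\D_j$ of height $n$, consider the $R$-module
$$\Delta(\gamma)=\bigoplus_{\mu\in J^\gamma}\Delta_\mu,\qquad\Delta_\mu=M_{\mu_1}\circ\dots\circ M_{\mu_n}.$$
We let the generators of $R^\D(\gamma)$ act on the right. The idempotent $e(\mu)$ acts as the projection onto $\Delta_\mu$, and $x_a$ acts as $z_a$. On $\Delta_\mu$, the element $\tau_l$ acts in the factors $l$ and $l+1$, by $\sR_{\mu_l,\mu_{l+1}}$ if $\mu_l\ne\mu_{l+1}$ and by $\sr_{\mu_l}$ otherwise. By (F1) and \eqref{eq:shuffle},
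\begin{equation}\label{eq:free}
\text{$\Delta(\gamma)$ is free of finite rank over $\kk[x_1,\dots,x_n]$.}
\end{equation}

\begin{prop}[{\cite[Th.~4.2]{KP}}]
These rules make $\Delta(\gamma)$ a graded $(R,R^\D(\gamma))$-bimodule.
\end{prop}

\begin{proof}
The operators are $R$-linear and have the required degrees. To check the relations we use the well-known presentation of the localized algebra by intertwiners.

Let $C=\kk[x_1,\dots,x_n]^{\mathfrak S_n}$, let $K$ be its fraction field, and let $L=\kk(x_1,\dots,x_n)$. Let $B$ be the algebra generated by $\bigoplus_\mu Le(\mu)$ and symbols $\vp_1,\dots,\vp_{n-1}$, subject to the braid relations and to \eqref{eq:phirel} for the $Q^\D_{j,k}$. It is spanned over $L$ by the elements $\vp_we(\mu)$. The natural map $B\to K\otimes_CR^\D(\gamma)$ is surjective by \eqref{eq:phi}. It is then bijective, by (R1) and a count of dimensions over $L$.

By (F3)--(F5), the space $\Delta(\gamma)\otimes_CK$ is a right $B$-module in which $\vp_l$ acts on $\Delta_\mu$ by $\sR_{\mu_l,\mu_{l+1}}$. Hence it is a right $R^\D(\gamma)$-module. It contains $\Delta(\gamma)$ by \eqref{eq:free}. By \eqref{eq:phi} and (F2), each $\tau_l$ acts on $\Delta(\gamma)$ as prescribed.
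\end{proof}

\subsection{The main theorem}
For an $R^\D(\gamma)$-module $M$, set $\F^\D(M)=\Delta(\gamma)\otimes_{R^\D(\gamma)}M$. Let $L^\D(j)=R^\D(\al_j^\D)/(x_1)$.

\begin{theorem}[{\cite[Th.~4.3]{KP}}]\label{th:main}
Let $\D$ be a duality datum.
\begin{enumerate}[{\rm(i)}]
\item $\F^\D\colon\Modg(R^\D)\to\Modg(R)$ is a tensor functor.
\item We have $\F^\D(R^\D(\al^\D_j))\simeq M_j$ and $\F^\D(L^\D(j))\simeq M_j/\sz_jM_j$.
\item If $\gamma$ is small for $\A^\D$, then $\Delta(\gamma)$ is a projective right $R^\D(\gamma)$-module. In particular, $\F^\D$ is exact if $\A^\D$ is of finite type.
\item $\F^\D$ sends finite-dimensional modules to finite-dimensional modules.
\end{enumerate}
\end{theorem}

\begin{proof}
By construction, we have an identification of $(R,R^\D(\gamma')\otimes R^\D(\gamma''))$-bimodules
\begin{equation}\label{eq:mult}
\Delta(\gamma'+\gamma'')e(\gamma',\gamma'')=\Delta(\gamma')\circ\Delta(\gamma'').
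\end{equation}

(i) Tensoring \eqref{eq:mult} with $M\otimes N$ gives a natural isomorphism $\F^\D(M\circ N)\simeq\F^\D(M)\circ\F^\D(N)$ of degree zero. For three factors, both ways of composing these isomorphisms come from the identification of $\Delta(\gamma+\gamma'+\gamma'')e(\gamma,\gamma',\gamma'')$ with $\Delta(\gamma)\circ\Delta(\gamma')\circ\Delta(\gamma'')$. So they agree. Finally, $\Delta(0)=\kk$.

(ii) This holds because $\Delta(\al_j^\D)=M_j$, with $x_1$ acting as $\sz_j$.

(iii) We use induction on $\Ht\gamma$. For $\Ht\gamma\le1$ the claim follows from (F1). Let $\Ht\gamma\ge2$, and write $\gamma=\gamma'+\gamma''$ with $\gamma',\gamma''\ne0$. By \eqref{eq:mult} and \eqref{eq:shuffle}, the right module $\Delta(\gamma)e(\gamma',\gamma'')$ is a direct sum of copies of $\Delta(\gamma')\otimes\Delta(\gamma'')$. It is therefore projective by induction. By \eqref{eq:shapiro}, the functors $\Tor_p(\Delta(\gamma),-)$ with $p\ge1$ vanish on properly induced modules.

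Since $\gamma$ is small, Proposition~\ref{prop:van} applies with $p=1$. It gives $\Tor_1(\Delta(\gamma),M)=0$ for every simple $M$. By \eqref{eq:free}, $\Delta(\gamma)$ is finitely generated. Let $Y$ be the kernel of its projective cover. Then $Y$ is finitely generated, and
$$Y\otimes_{R^\D(\gamma)}M\simeq\Tor_1(\Delta(\gamma),M)=0$$
for every simple $M$. Hence $Y=0$.

(iv) By \eqref{eq:free}, the vector space $\F^\D(M)$ is a quotient of a finite direct sum of copies of $M$.
\end{proof}

\section{Affinizations}\label{sec:aff}

\subsection{Affinizations and their endomorphisms}
For $i\in I$, let $\pp_i$ be the central element $\sum_\nu\bigl(\prod_{\nu_a=i}x_a\bigr)e(\nu)$ of $R(\beta)$. A simple module $M$ is \emph{real} if $M\circ M$ is simple.

\begin{definition}[{\cite[Def.~2.2]{KP}}]
An \emph{affinization} of a simple module $M$ is a module $\Ma$ with a homogeneous endomorphism $z$ of positive degree, such that $\Ma$ is free of finite rank over $\kk[z]$, $\Ma/z\Ma\simeq M$, and $\pp_i\Ma\ne0$ for all $i$. It is \emph{even} if $\deg z$ is even.
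\end{definition}

\begin{lemma}\label{lem:lift}
Let $S$ be a polynomial ring over $\kk$ in variables of positive degree, and let a bar denote reduction modulo these variables. Let $X$ and $Y$ be graded $S\otimes R(\beta)$-modules that are free of finite rank over $S$. Suppose that
$$H:=\HOM_{S\otimes R(\beta)}(X,Y)\ne0\qquad\text{and}\qquad\dim\HOM_{R(\beta)}(\bar X,\bar Y)\le1 .$$
Then $H=Sf$ for a homogeneous $f$ with $\bar f\ne0$.
\end{lemma}

\begin{proof}
The condition of commuting with the generators of $R(\beta)$ presents $H$ as the kernel of a homogeneous matrix $T\colon S^a\to S^b$. The kernel of $\bar T$ is $\HOM(\bar X,\bar Y)$. So $T$ has rank at most $a-1$, and some minor of size $a-1$ has non-zero reduction. Being homogeneous, this minor is a non-zero constant. The corresponding $a-1$ equations imply all the others, and they express $a-1$ of the unknowns as $S$-multiples of the remaining one. Take for $f$ the solution in which that unknown is $1$.
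\end{proof}

In particular, $\END_{\kk[z]\otimes R(\beta)}(\Ma)=\kk[z]$ for an affinization $(\Ma,z)$. So the center of $R(\beta)$ acts on $\Ma$ by polynomials in $z$, and
\begin{equation}\label{eq:p}
\text{each $\pp_i$ acts on $\Ma$ as a non-zero multiple of a power of $z$.}
\end{equation}

\begin{lemma}\label{lem:RR}
Let $(\Ma,z)$ be an affinization.
\begin{enumerate}[{\rm(i)}]
\item If $N$ is simple, then $R_{N,\Ma}R_{\Ma,N}$ is a non-zero multiple of a power of $z$.
\item If $(\Na,w)$ is an affinization, then $R_{\Na,\Ma}R_{\Ma,\Na}$ and $R_{\Ma,\Na}R_{\Na,\Ma}$ are given by one polynomial $f(z,w)$. It satisfies $f(z,0)\ne0$ and $f(0,w)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) When $\Omega$ acts on $\Ma\otimes N$, we may replace each $1\otimes x_b$ in \eqref{eq:omega} by $0$, by (R3). This leaves a non-zero multiple of a product of $\pp_i$'s, and \eqref{eq:p} applies.

(ii) The element $\Omega$ acts on $\Ma\otimes\Na$ by a polynomial $f(z,w)$, and it is symmetric in the two factors. Now apply (i) twice.
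\end{proof}

\subsection{Normalized R-matrices}
The next two statements, and the method of proof, are due to Kang--Kashiwara--Kim--Oh (\cite[Lem.~3.1, Th.~3.2]{KKKO15}, \cite[Prop.~3.2.9]{KKKO18}).

\begin{lemma}\label{lem:sub}
Let $N$ be simple. Let $X$ be a proper submodule of $M\circ N$ and $Y$ a submodule of $N\circ M$. If $M\circ Y\subset X\circ M$ inside $M\circ N\circ M$, then $Y=0$.
\end{lemma}

\begin{proof}
The set $\{v\in N\mid M\otimes v\subset X\}$ is a proper submodule of $N$, so it is zero. Take a basis $\{u_b\}$ of $M$. By \eqref{eq:shuffle}, any $y\in Y$ can be written as $\sum_{w,b}\tau_w(v_{w,b}\otimes u_b)$ with $v_{w,b}\in N$.

After a shift of the indices, these $w$ are also shortest coset representatives for $(M\circ N)\circ M$. For $u\in M$ we have $u\otimes y\in X\circ M$, so \eqref{eq:shuffle} gives $u\otimes v_{w,b}\in X$. Hence all $v_{w,b}$ vanish.
\end{proof}

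\begin{prop}\label{prop:head}
Let $M$ and $N$ be simple modules, one of which is real and admits an affinization. Then the head $M\diamond N$ of $M\circ N$ is simple. The space $\HOM(M\circ N,N\circ M)$ is one-dimensional, and its non-zero elements have image $M\diamond N$.
\end{prop}

\begin{proof}
Assume that $M$ is real with affinization $(\Ma,z)$. The other case is the mirror image.

By Lemma~\ref{lem:RR}, the maps $R_{\Ma,N}$ and $R_{\Ma,M}$ are non-zero. Divide them by the largest possible powers $z^s$ and $z^t$, and reduce modulo $z$. The first gives a non-zero map $r\colon M\circ N\to N\circ M$. The second gives a non-zero scalar $c$, since $M\circ M$ is simple. By \eqref{eq:hex}, the maps $z^{-s-t}R_{\Ma,M\circ N}$ and $z^{-s-t}R_{\Ma,N\circ M}$ reduce to $c\,(M\circ r)$ and $c\,(r\circ M)$.

Let $X\subset M\circ N$ and $Y\subset N\circ M$ be submodules, and let $f\colon M\circ N\to N\circ M$ be a homomorphism. The map $R_{\Ma,-}$ is natural, and $z$ is injective on $V\circ\Ma$ for every $V$. Therefore
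\begin{gather*}
M\circ r(X)\subset X\circ M,\qquad M\circ Y\subset r^{-1}(Y)\circ M,\\
(r\circ M)(M\circ f)=(f\circ M)(M\circ r).
\end{gather*}

We now apply Lemma~\ref{lem:sub} three times. By the first relation, $r$ kills every proper submodule. So $\Ker r$ is the unique maximal submodule of $M\circ N$, and $\Img r$ is its simple head. By the second relation, every non-zero $Y$ contains $\Img r$. The third gives $M\circ f(\Ker r)\subset(\Ker r)\circ M$, so $f(\Ker r)=0$. Thus a non-zero $f$ has the same kernel and image as $r$, and $f\in\kk r$ by (R3).
\end{proof}

Let $(\Ma,z)$ and $(\Na,w)$ be affinizations of real simple modules. By Lemma~\ref{lem:RR} and Proposition~\ref{prop:head}, we can apply Lemma~\ref{lem:lift} with $S=\kk[z,w]$. It shows that the $S$-linear homomorphisms $\Ma\circ\Na\to\Na\circ\Ma$ form a free $S$-module of rank one. A homogeneous generator is called a \emph{normalized R-matrix} and is denoted by $R^{\rm norm}_{\Ma,\Na}$. Its reduction at $z=w=0$ is non-zero. When $\Ma=\Na$, this reduction is a scalar, and we rescale so that it is the identity.

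\subsection{Duality data arising from affinizations}

\begin{theorem}[{\cite[Th.~4.4]{KP}}]
Let $J$ be a finite set. For $j\in J$, let $(\Ma_j,\sz_j)$ be an even affinization of a real simple $R(\beta_j)$-module $\bar M_j$, where $\beta_j\ne0$. Set $\sR_{j,k}=R^{\rm norm}_{\Ma_j,\Ma_k}$.
\begin{enumerate}[{\rm(i)}]
\item The maps $\sr_j=(z_1-z_2)^{-1}(\sR_{j,j}-\id)$ are well defined, and $\D=\{\beta_j,\Ma_j,\sz_j,\sr_j,\sR_{j,k}\}$ is a duality datum.
\item Suppose that $\A^\D$ is of finite type.
\begin{enumerate}[{\rm(a)}]
\item If $M$ is a simple $R^\D$-module, then $\F^\D(M)$ is simple or zero. If $M$ is real and $\F^\D(M)\ne0$, then $\F^\D(M)$ is real.
\item If $(\Na,z)$ is an affinization of a simple $R^\D$-module $N$ and $\F^\D(N)$ is simple, then $(\F^\D(\Na),\F^\D(z))$ is an affinization of $\F^\D(N)$.
\item Let $M$ and $N$ be simple $R^\D$-modules, one of which is real and admits an affinization. Then $\F^\D(M\diamond N)$ is zero or isomorphic to $\F^\D(M)\diamond\F^\D(N)$.
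\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Axioms (F1) and (F3) hold by construction. The map $R_{\Ma_j,\Ma_k}$ is a non-zero polynomial multiple of $\sR_{j,k}$, and convolution products of the $\Ma_j$ are free over the polynomial ring in the $z_a$. Cancelling these multiples from the braid relation gives (F5).

Cancelling them in Lemma~\ref{lem:RR}~(ii) shows that $\sR_{k,j}\sR_{j,k}$ and $\sR_{j,k}\sR_{k,j}$ are multiplication by one rational function $q$. It is a polynomial, because it preserves a non-zero free module. It divides $f$, so it remains non-zero when either variable is set to $0$. This is (F4) for $j\ne k$. The map $\sR_{j,j}$ reduces to the identity, so it has degree $0$, and $q=1$ for $j=k$.

Finally, $\sR_{j,j}$ induces a $\kk[z_1]$-linear endomorphism of the module $(\Ma_j\circ\Ma_j)/(z_1-z_2)$. Since $\bar M_j\circ\bar M_j$ is simple, Lemma~\ref{lem:lift} shows that this endomorphism lies in $\kk[z_1]$. It has degree $0$ and reduces to the identity, so it is the identity. Hence $\sr_j$ is well defined and (F2) holds.

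(ii) By Theorem~\ref{th:main}, $\F:=\F^\D$ is an exact tensor functor.

(a) We use induction on the height of the weight $\gamma$ of $M$, the case $\gamma=0$ being clear. Choose $j$ such that $\Res_{\al_j^\D,\gamma-\al_j^\D}M\ne0$. A simple submodule of this restriction has the form $L^\D(j)\otimes N$ with $N$ simple. So $M$ is a quotient of $L^\D(j)\circ N$.

The module $L^\D(j)$ has the affinization $R^\D(\al_j^\D)$. It is real, because $\tau_1$ and $x_1$ exchange the two homogeneous lines of $L^\D(j)\circ L^\D(j)$. By Proposition~\ref{prop:head}, $M$ is the image of a map $r\colon L^\D(j)\circ N\to N\circ L^\D(j)$. By exactness, $\F(M)$ is the image of
$$\F(r)\colon\bar M_j\circ\F(N)\longrightarrow\F(N)\circ\bar M_j .$$
Here $\F(N)$ is simple or zero by induction. So $\F(M)$ is simple or zero, by Proposition~\ref{prop:head} again. The last claim follows from $\F(M)\circ\F(M)\simeq\F(M\circ M)$.

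(b) By exactness, $\F(z)$ is injective with cokernel $\F(N)$. By \eqref{eq:free}, $\F(\Na)$ is finitely generated over $\kk[z]$, so it is free.

Fix $i\in I$. By \eqref{eq:p}, $\pp_i$ acts on $\Ma_j$ as a non-zero multiple of some $\sz_j^{d_j}$. Hence it acts on $\Delta(\gamma)$ as a non-zero multiple of the central element $\prod_{j\in J}\pp_j^{d_j}$ of $R^\D(\gamma)$. Now apply \eqref{eq:p} to $\Na$. It shows that $\pp_i$ acts on $\F(\Na)$ as a non-zero multiple of a power of $\F(z)$. Thus $\pp_i\F(\Na)\ne0$.

(c) Suppose that $\F(M\diamond N)\ne0$. By Proposition~\ref{prop:head} and (a), it is a simple quotient of $\F(M)\circ\F(N)$. By (a) and (b), the modules $\F(M)$ and $\F(N)$ are simple, and one of them is real and admits an affinization. So their convolution has a simple head, which must be $\F(M\diamond N)$.
\end{proof}

\end{document}
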